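\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\uMAP}{\hat u_{\mathrm{MAP}}}
\newcommand{\uCM}{\hat u_{\mathrm{CM}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{MAP and Conditional Mean Estimates in Injective Linear Inverse Problems Coincide Only for Gaussian Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear inverse problem with Gaussian noise, a Gaussian prior makes the maximum-a-posteriori (MAP) estimate equal to the conditional mean (CM) estimate. The estimator of least mean squared error can then be computed by optimization alone. It is natural to ask whether any other prior has this property. The available characterizations of Gaussian priors do not decide this, since they assume a linear estimator, symmetric posteriors, or infinitely many noise levels.

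We settle the question for a single noise level, in every dimension and for arbitrary prior densities. If the forward operator is injective and the two estimates agree for almost all data, the prior is Gaussian. Injectivity cannot be dropped. For log-concave priors we also find the sharp order of stability: if the estimates never differ by more than $\eps$ posterior standard deviations, every posterior is within $C_n\,\eps\log(e+1/\eps)$ of a Gaussian in total variation. The logarithm is necessary in every dimension $n\ge2$ and can be omitted for $n=1$. The proofs combine the Monge--Amp\`ere equation with two martingales obtained by iterated posterior sampling.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian inversion usually ends with one of two point estimates. The mean of the posterior minimizes the expected squared error, but requires integration in high dimensions. The mode of the posterior only requires optimization, and is the estimate computed in most imaging applications. For Gaussian priors no choice has to be made, because the two are equal. In this paper we show that, when the unknown is identifiable, this happens for no other prior. We also quantify how close to Gaussian a model must be if the two estimates are close.

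We work with the model
\begin{equation}\label{eq:model}
 f=Ku+\mathcal E,\qquad \mathcal E\sim\mathcal N(0,\Sigma),
\end{equation}
where $u\in\R^n$ is the unknown, $f\in\R^m$ is the data, $K\in\R^{m\times n}$, and $\Sigma$ is positive definite. The prior has a density proportional to $e^{-J}$ with a measurable \emph{energy} $J:\R^n\to\R\cup\{\infty\}$. It may be improper, provided that the posterior can be normalized for every $f$. With
\[
 y:=K^T\Sigma^{-1}f,\qquad F(u):=\tfrac12\ip{\Sigma^{-1}Ku}{Ku}+J(u),
\]
the posterior density is
\begin{equation}\label{eq:post}
 p_y(u)=\exp\big(\ip yu-F(u)-\Lambda(y)\big),\qquad \Lambda(y):=\log\int e^{\ip yu-F(u)}\dd u .
\end{equation}
If $K$ is injective, then $y$ ranges over all of $\R^n$. The conditioning of $K$ will play no role.

\subsection{Can Optimization Replace Integration?}

The CM estimate is $\uCM=\int u\,p_y(u)\dd u$. A MAP estimate $\uMAP$ is any maximizer of $p_y$, that is, any point that attains the supremum in the Legendre transform
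\[
 F^*(y):=\sup_u\{\ip yu-F(u)\}.
\]
Our first question is for which priors $\uCM$ is a MAP estimate whatever the data. To our knowledge it has been open even for $n=1$ and convex $J$. Theorem~\ref{thm:main} answers it without assuming convexity, continuity or moments: for injective $K$, the energy must be quadratic.

\subsection{Approximate Agreement}

In computations the two estimates are sometimes very close. Our second question is what this reveals about the posterior. For one data set it reveals little, as every symmetric unimodal density has its mode at its mean. Theorem~\ref{thm:stab} shows that, for log-concave priors, closeness for all data forces every posterior to be nearly Gaussian, and it gives the exact order of the error.

Section~\ref{sec:known} reviews earlier results and explains the difficulty. Section~\ref{sec:rigid} proves the characterization and shows that it fails when $K$ has a null space. Section~\ref{sec:stab} proves the stability estimate and its optimality. Section~\ref{sec:disc} discusses limitations and open points.

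\section{Known Relations Between the Two Estimates}\label{sec:known}

\subsection{Variational and Decision-Theoretic Descriptions}

Gribonval \cite{Gr11} and Gribonval and Machart \cite{GM13} showed that the CM estimate solves a penalized least squares problem, with a penalty that is in general different from $J$; see also \cite{LM13}. Our first question asks for the fixed points of this transformation of penalties. Darbon and Langlois \cite{DL21} describe the two estimates through a viscous and an inviscid Hamilton--Jacobi equation. Okudo and Yano \cite{OY23} construct pairs of priors for which the estimates match asymptotically.

Burger and Lucka \cite{BL14} proved that, for log-concave priors, the MAP estimate is a Bayes estimator for a cost built from a Bregman distance, and Pereyra \cite{Pe19} extended this result. Both papers explain why the estimates agree in the Gaussian case. Neither treats the converse. We use two identities from \cite{BL14}: the representation of the posterior by a Bregman distance centered at its mode, and the vanishing of the posterior average of $\nabla\log p_y$.

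\subsection{Characterizations of Gaussian Priors}

It is classical that a linear CM estimate forces a Gaussian prior \cite{DY79}. Barnes, Dytso, Liu and Poor \cite{BDLP1,BDLP2} proved the corresponding statement for the conditional median. For $n=1$ they also showed that the prior is Gaussian if all posteriors are symmetric. Barnes and Dytso \cite{BD25} study stability when an estimator is almost linear. Recently, K.~Liu \cite{Liu26} proved that the prior is Gaussian if a single penalty reproduces the CM denoiser on a set of noise variances with a positive accumulation point. This answers our first question if the estimates are assumed to agree at all of these variances.

\subsection{Summary and the Remaining Difficulty}

\begin{itemize}
\item The known characterizations prescribe the estimator, prescribe a symmetry of the whole posterior, or vary the noise level. Here the noise level is fixed, and both estimators depend nonlinearly on the unknown prior.
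\item The formal expansion $\uCM-\uMAP\approx-\frac12(\nabla^2F)^{-1}\nabla\log\det\nabla^2F$ (cf.\ \cite{Li80}) points to the equation $\det\nabla^2F=\mathrm{const}$. At a fixed noise level there is no small parameter to justify it.
\item Even formally, the difference of the estimates sees only a trace of the tensor $\nabla^3F$. For $n\ge2$ it does not control the remaining components locally.
\end{itemize}
We will recover the Monge--Amp\`ere equation at large scales, and then carry this information back to the scale of a single posterior with a Markov chain.

\section{A Characterization of Gaussian Priors}\label{sec:rigid}

We write $|\cdot|$ for Euclidean norms and $B_r$ for the closed ball of radius $r$ about $0$. A convex function is called \emph{closed} if it is lower semicontinuous.

\begin{defi}
If the convex function $\phi$ is differentiable at $y$, its Bregman distance is
\[
D_\phi(z,y):=\phi(z)-\phi(y)-\ip{\nabla\phi(y)}{z-y}.
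\]
\end{defi}

We rely on the following standard results.
\begin{itemize}
\item[(F1)] \emph{Exponential families} \cite[Chapters~1--3]{Br86}. The function $\Lambda$ is closed and convex. If $\Theta:=\{\Lambda<\infty\}$ is open and nonempty, then $\Lambda$ is smooth on $\Theta$, and $\nabla\Lambda(y)$ and $\Gamma(y):=\nabla^2\Lambda(y)\succ0$ are the mean and covariance of $p_y$. Moreover, $\nabla\Lambda$ is a diffeomorphism from $\Theta$ onto the interior $\Omega$ of the convex hull of the support of $e^{-F}\dd u$. Its inverse is $\nabla\Lambda^*$, and $\Lambda^*=\infty$ outside $\overline\Omega$.
\item[(F2)] For a log-concave density $p$ on $\R^n$ with covariance $\Gamma$, the number $(\sup p)^2\det\Gamma$ lies between two positive constants that depend only on $n$ \cite[Theorem~5.14]{LV07}.
\item[(F3)] \emph{The J\"orgens--Calabi--Pogorelov theorem}, in the form of \cite[Theorem~1.1]{CL03}. A convex viscosity solution $\phi:\R^n\to\R$ of $\det\nabla^2\phi=a$, with a constant $a>0$, is a quadratic polynomial. Being a viscosity solution means that every convex $\psi\in C^2$ satisfies $\det\nabla^2\psi\ge a$ at local maxima of $\phi-\psi$, and $\det\nabla^2\psi\le a$ at local minima.
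\item[(F4)] \emph{The Brascamp--Lieb inequality} \cite[Theorem~4.1]{BrLi76}. If $U$ has the density $e^{-V}$ with $V\in C^2(\R^n)$ and $\nabla^2V\succ0$, then $\operatorname{Cov}(U)\preceq\E[\nabla^2V(U)^{-1}]$.
\end{itemize}

\subsection{The Main Result}

\begin{theo}\label{thm:main}
Let $K$ be injective. If $\uCM$ is a MAP estimate for almost every $f$, then $J$ agrees almost everywhere with a polynomial of degree at most two. In particular, a proper prior with this property is Gaussian.
\end{theo}

We deduce this from a statement that compares the Laplace and Legendre transforms of a convex function.

\begin{theo}\label{thm:LL}
Let $F:\R^n\to\R\cup\{\infty\}$ be closed and convex with $0<\int e^{-F}<\infty$, and define $\Lambda$ by \eqref{eq:post}. If $\Lambda=F^*+c_0$ on $\Theta=\{\Lambda<\infty\}$ for a constant $c_0$, then $F$ is a quadratic polynomial on $\R^n$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:LL}]
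Here $\Theta=\R^n$. For almost every $y$, the point $\nabla\Lambda(y)$ attains the supremum that defines $F^*(y)$. Hence the convex function $F^*$ is finite almost everywhere, and so everywhere. Also, $\nabla\Lambda(y)$ is a subgradient of $F^*$ at almost every $y$. The locally Lipschitz function $\Lambda-F^*$ thus has zero gradient almost everywhere and equals a constant $c_0$. For almost every $y$, the point $u=\nabla\Lambda(y)$ satisfies
\[
 F(u)=\ip yu-F^*(y)=\Lambda^*(u)+c_0 .
\]
By (F1), $F=\Lambda^*+c_0$ almost everywhere in $\Omega$. Both sides are infinite almost everywhere outside $\Omega$. The closed convex function $\bar F:=\Lambda^*+c_0$ therefore has the same $\Lambda$ as $F$, and $\bar F^*=\Lambda-c_0$. By Theorem~\ref{thm:LL}, $\bar F$ is quadratic.
\end{proof}

For a proper prior, the mean squared error of $\uCM$ is finite, by comparison with the least squares solution. The mean squared error of a measurable choice of $\uMAP$ exceeds it by $\E|\uMAP-\uCM|^2$. Theorem~\ref{thm:main} says that this excess is positive for every non-Gaussian prior density.

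In the next three subsections we assume the hypotheses of Theorem~\ref{thm:LL}. The constants $c,C>0$ may depend on $n$ and $c_0$.

\subsection{The Geometry of the Bregman Distance}

The function $e^{\ip y\cdot-F}$ is integrable exactly when $F-\ip y\cdot$ is coercive, so $\Theta$ is the interior of the domain of $F^*$. Two closed convex functions that agree on the common nonempty interior of their domains are equal. Hence $\Lambda=F^*+c_0$ everywhere, and $F=\Lambda^*+c_0$. For $y\in\Theta$ and $u=\nabla\Lambda(y)$ we obtain the mode-centered form of the posterior (cf.\ \cite{BL14}),
\begin{equation}\label{eq:centered}
 p_y(v)=e^{-c_0}e^{-D_F(v,u)},\qquad\text{so that}\qquad \int e^{-D_F(v,u)}\dd v=e^{c_0}.
\end{equation}
The normalization does not depend on the center. Thus $\sup p_y=e^{-c_0}$, and (F2) gives
\begin{equation}\label{eq:detbound}
 c\le\det\nabla^2\Lambda\le C\qquad\text{on }\Theta .
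\end{equation}
The next two lemmas belong to Caffarelli's theory of sections, see \cite[Chapter~3]{Gu01}. We include proofs because we do not yet know that $\Theta=\R^n$.

\begin{lemm}\label{lem:sections}
Let $\phi:\R^n\to[0,\infty]$ be closed and convex with $\phi(0)=0$. Assume that its domain is open and that $\phi$ is smooth there with $\nabla^2\phi\succ0$. Put $S_t:=\{\phi\le t\}$. Let $t>0$, and suppose that $0<a_1\le\det\nabla^2\phi\le a_2$ on $S_{2t}$. Then
\begin{equation}\label{eq:dilate}
 (1+\theta)S_t\subset S_{2t},\qquad -\theta S_t\subset S_{2t},
\end{equation}
and there is a matrix $A$ with $\det A=t^{n/2}$ and $AB_{r_1}\subset S_t\subset AB_{r_2}$. The constants $\theta\in(0,1)$ and $r_1,r_2>0$ depend only on $n,a_1,a_2$.
\end{lemm}

\begin{proof}
The set $S:=S_{2t}$ is a convex body, and $\phi=2t$ on its boundary. By John's lemma, after a linear change of variables of determinant one, $z+B_r\subset S\subset z+B_{nr}$ for some $z$ and $r$. The comparison principle \cite[Theorem~1.4.6]{Gu01} gives
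\[
\phi-2t\le\tfrac12a_1^{1/n}\big(|\cdot-z|^2-r^2\big)\qquad\text{on } z+B_r .
\]
Evaluating at $z$ yields $r^2\le4t\,a_1^{-1/n}$. For $\eta\in S_t$, Aleksandrov's estimate \cite[Theorem~1.4.2]{Gu01} gives
\[
 t^n\le|\phi(\eta)-2t|^n\le C_n(\operatorname{diam}S)^{n-1}\operatorname{dist}(\eta,\partial S)\int_S\det\nabla^2\phi
 \le C_n'\,a_2\,r^{2n-1}\operatorname{dist}(\eta,\partial S).
\]
Together with the upper bound on $r$, this shows $\operatorname{dist}(\eta,\partial S)\ge c_n(a_1/a_2)r$. Since $|\eta|\le2nr$ on $S$, applying this bound at $\eta$ and at $0$ proves \eqref{eq:dilate}. As $\operatorname{dist}(\eta,\partial S)\le nr$, the last display also bounds $r^2$ from below by a multiple of $t$. Hence $S$ lies between two balls about $0$ whose radii are comparable to $\sqrt t$. So does $S_t$, because $\frac12S\subset S_t\subset S$.
\end{proof}

We use the symmetrized Bregman distance
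\[
 \rho(y,z):=\ip{\nabla\Lambda(y)-\nabla\Lambda(z)}{y-z}=D_\Lambda(y,z)+D_\Lambda(z,y).
\]

\begin{lemm}\label{lem:quasi}
We have $\Theta=\Omega=\R^n$, and $F$ and $\nabla F$ grow at most polynomially. There are $\theta\in(0,1)$ and $\kappa\ge1$ such that, for all arguments,
\begin{equation}\label{eq:quasi}
 \theta\rho(y,z)\le D_\Lambda(z,y),\qquad \rho(y_1,y_2)\le\kappa\max\{\rho(y_1,y),\rho(y_2,y)\}.
\end{equation}
\end{lemm}

\begin{proof}
Fix $y\in\Theta$ and let $\phi=D_\Lambda(y+\cdot\,,y)$. By \eqref{eq:detbound}, Lemma~\ref{lem:sections} applies for every $t$. Iterating the first inclusion in \eqref{eq:dilate} gives $\Theta=\R^n$. That inclusion also gives $\phi((1+\theta)\eta)\le2\phi(\eta)$, so $\theta\ip{\nabla\phi(\eta)}\eta\le\phi(\eta)$ by convexity. This is the first inequality in \eqref{eq:quasi}.

Exchanging $y$ and $z$ in it yields $D_\Lambda(z,y)\le(1-\theta)\rho(y,z)$, that is, $\phi(\eta)\le(1-\theta)\ip{\nabla\phi(\eta)}\eta$. Integration along rays shows that $\phi$ grows at least like $|\eta|^{1/(1-\theta)}$. Hence $F=\Lambda^*+c_0$ is finite everywhere and of polynomial growth. By convexity, so is $\nabla F$.

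Finally, let $t$ be the maximum in \eqref{eq:quasi}, and put $\eta_i=y_i-y$ and $\xi_i=\nabla\phi(\eta_i)$. The nonnegative numbers $\phi(\eta_i)$ and $\phi^*(\xi_i)$ add up to $\ip{\xi_i}{\eta_i}\le t$. Fenchel's inequality and \eqref{eq:dilate} give
\[
-\theta\ip{\xi_1}{\eta_2}\le\phi^*(\xi_1)+\phi(-\theta\eta_2)\le3t,
\]
and the same holds with the indices exchanged. Thus $\rho(y_1,y_2)=\ip{\xi_1-\xi_2}{\eta_1-\eta_2}\le(2+6/\theta)t$.
\end{proof}

\subsection{The Large-Scale Limit}

Fix $y_0\in\R^n$. For $k\in\mathbb N$, let $A_k$ be the matrix that Lemma~\ref{lem:sections} provides for $D_\Lambda(y_0+\cdot\,,y_0)$ and $t=k$. Define
\begin{equation}\label{eq:blowdown}
 \phi_k(\eta):=\tfrac1kD_\Lambda(y_0+A_k\eta,y_0).\qquad\text{Then}\quad \det A_k=k^{n/2},\quad B_{r_1}\subset\{\phi_k\le1\}\subset B_{r_2}.
\end{equation}
Such rescalings are standard in Liouville theorems for the Monge--Amp\`ere equation \cite{CL03}. We identify the limit by the argument used for monotone approximation schemes \cite{BS91}.

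\begin{lemm}\label{lem:limit}
Along a subsequence, $\nabla\phi_k(\eta)\to Q\eta$ locally uniformly, where $Q\succ0$ and
\[
\det Q=a:=(2\pi)^{-n}e^{2c_0}.
\]
\end{lemm}

\begin{proof}
By \eqref{eq:dilate}, $\phi_k\le2^l$ on $(1+\theta)^lB_{r_1}$ for all $l\in\mathbb N$. A subsequence therefore converges locally uniformly to a convex function $\phi_\infty\ge0$ on $\R^n$ with $\phi_\infty(0)=0$. Locally uniform convergence of convex functions to a differentiable limit implies locally uniform convergence of the gradients. By (F3), it thus suffices to show that $\det\nabla^2\phi_\infty=a$ in the viscosity sense.

For any $\eta$, the function $d=D_{\phi_k}(\eta+\cdot\,,\eta)$ has the Legendre transform
\[
d^*(\xi)=\tfrac1kD_F(u+kA_k^{-T}\xi,u),\qquad u=\nabla\Lambda(y_0+A_k\eta).
\]
Since $\sqrt k\,A_k^{-T}$ has determinant one, \eqref{eq:centered} becomes
\begin{equation}\label{eq:scaled}
 \int\exp\big(-k\,d^*(\xi/\sqrt k)\big)\dd\xi=e^{c_0}.
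\end{equation}

Let $\psi\in C^2$ be convex, and let $\phi_\infty-\psi$ have a local maximum at $\bar\eta$. Put $M=\nabla^2\psi(\bar\eta)+\beta I$ with $\beta>0$. Let $q$ be the quadratic polynomial with Hessian $M$ that agrees with $\psi$ to first order at $\bar\eta$. Then $\phi_\infty-q$ has a strict maximum at $\bar\eta$ on some ball $\bar\eta+B_{2r}$. Maximizers $\bar\eta_k$ of $\phi_k-q$ on this ball converge to $\bar\eta$. For large $k$, the function $d_k=D_{\phi_k}(\bar\eta_k+\cdot\,,\bar\eta_k)$ thus satisfies $d_k(z)\le\frac12\ip{Mz}z$ on $B_r$. Hence
\[
 k\,d_k^*(\xi/\sqrt k)\ge\sup_{|z|\le r\sqrt k}\big\{\ip\xi z-\tfrac12\ip{Mz}z\big\}.
\]
The right-hand side increases to $\frac12\ip{M^{-1}\xi}\xi$ and is at least $r|\xi|-\frac12r^2|M|$. Dominated convergence and \eqref{eq:scaled} give $e^{c_0}\le(2\pi)^{n/2}(\det M)^{1/2}$. Letting $\beta\to0$, we get $\det\nabla^2\psi(\bar\eta)\ge a$.

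At a local minimum we may assume $\nabla^2\psi(\bar\eta)\succ0$, and we put $M=\nabla^2\psi(\bar\eta)-\beta I\succ0$. The same construction gives $d_k(z)\ge\frac12\ip{Mz}z$ on $B_r$. By convexity, $d_k(z)\ge r'|z|$ outside $B_r$, with $r'>0$ independent of $k$. For $|\xi|\le r'$, the supremum that defines $d_k^*(\xi)$ can therefore be restricted to $B_r$, and $d_k^*(\xi)\le\frac12\ip{M^{-1}\xi}\xi$. Now \eqref{eq:scaled} gives $e^{c_0}\ge(2\pi)^{n/2}(\det M)^{1/2}$ as $k\to\infty$. Thus $\det\nabla^2\psi(\bar\eta)\le a$.
\end{proof}

\subsection{A Chain of Posterior Samples}

Lemma~\ref{lem:limit} says nothing about bounded oscillations of $F$. To exclude them, we draw a sample from the posterior, pass to the data for which this sample is the MAP estimate, and repeat:
\[
 Y_0=y_0,\quad U_0=u_0:=\nabla\Lambda(y_0),\qquad U_{k+1}\sim p_{Y_k},\quad Y_{k+1}:=\nabla F(U_{k+1}).
\]
Write $H:=\nabla^2F$. By (F1), $H(u)=\Gamma(\nabla F(u))^{-1}$. The next proof pairs the Cram\'er--Rao and Brascamp--Lieb inequalities, as Chewi and Pooladian \cite{CP23} do for entropic optimal transport.

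\begin{lemm}\label{lem:chain}
For all $k\ge1$ we have $\E[\rho(Y_k,y_0)^3]\le Ck^3$, and
\begin{align}
 \E\big[(U_k-u_0)(Y_k-y_0)^T\big]&=kI,\label{eq:cross}\\
 \E\big[(Y_k-y_0)(Y_k-y_0)^T\big]&\succeq kH(u_0),\label{eq:YY}\\
 \E\big[(U_k-u_0)(U_k-u_0)^T\big]&\succeq kH(u_0)^{-1}.\label{eq:UU}
\end{align}
\end{lemm}

\begin{proof}
\emph{One step.} Let $\xi=U_1-u_0$ and $\eta=Y_1-y_0=-\nabla\log p_{y_0}(U_1)$. The density $p_{y_0}$ is smooth and decays exponentially, and $\nabla F$ grows polynomially. Using (F1) and integrating by parts, we find
\begin{equation}\label{eq:onestep}
 \E\xi=0,\quad \E\xi\xi^T=H(u_0)^{-1},\qquad \E\eta=0,\quad\E\xi\eta^T=I,\quad\E\eta\eta^T=\E H(U_1).
\end{equation}
For the last identity, insert cutoff functions increasing to one and use $H\succeq0$ and monotone convergence. Expanding $\E[(\eta-H(u_0)\xi)(\eta-H(u_0)\xi)^T]\succeq0$ gives the first of the inequalities
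\begin{equation}\label{eq:submart}
 \E H(U_1)\succeq H(u_0),\qquad \E[H(U_1)^{-1}]\succeq H(u_0)^{-1},
\end{equation}
and the second is (F4). All these relations hold for every starting point.

\emph{Moments.} By convexity, $\frac12D_F(u_0+z,u_0)\ge D_F(u_0+z/2,u_0)$. So \eqref{eq:centered} gives $\E\exp(\frac12D_F(U_1,u_0))\le2^n$. Since $D_F(U_1,u_0)=D_\Lambda(y_0,Y_1)\ge\theta\rho(Y_1,y_0)$, it follows that
\[
\Prob\big(\rho(Y_1,y_0)>s\big)\le Cs^{-4}\qquad(s>0).
\]
Fix $k$ and put
\[
 g(s):=\sup_{y_0}\ \Prob\Big(\max_{j\le k}\rho(Y_j,y_0)>s\Big).
\]
By \eqref{eq:onestep}, $\E[\rho(Y_{j+1},y_0)\mid Y_j]=\rho(Y_j,y_0)+n$. Doob's inequality therefore gives $g(s)\le nk/s$.

We improve this by the argument of Hoffmann-J{\o}rgensen \cite{HJ74}. Suppose that the maximum exceeds $\kappa^2s$, while $\rho(Y_j,Y_{j-1})\le s$ for all $j\le k$. At the first time $\nu$ with $\rho(Y_\nu,y_0)>s$, we have $\rho(Y_\nu,y_0)\le\kappa s$ by \eqref{eq:quasi}. Again by \eqref{eq:quasi}, some $j\in(\nu,k]$ satisfies $\rho(Y_j,Y_\nu)>s$. The strong Markov property yields
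\[
 g(\kappa^2s)\le Cks^{-4}+g(s)^2 .
\]
Starting from $g(k\lambda)\le n/\lambda$ and applying this twice, we obtain $g(k\lambda)\le C\lambda^{-4}$ for $\lambda\ge1$. This proves the moment bound.

\emph{Summation.} Since $D_\Lambda(\cdot,y_0)$ and $D_F(\cdot,u_0)$ are coercive and convex, the moment bound shows that $Y_k$ and $U_k$ are square integrable. By \eqref{eq:onestep}, both are martingales. Increments at different times are orthogonal, so the left-hand sides of \eqref{eq:cross}--\eqref{eq:UU} equal
\[
kI,\qquad \sum_{j=1}^k\E H(U_j),\qquad \sum_{j=0}^{k-1}\E[H(U_j)^{-1}],
\]
respectively. It remains to iterate \eqref{eq:submart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LL}]
We observe the chain at time $k$ in the coordinates \eqref{eq:blowdown}:
\[
 \eta_k:=A_k^{-1}(Y_k-y_0),\qquad \xi_k:=\tfrac1kA_k^T(U_k-u_0)=\nabla\phi_k(\eta_k).
\]
The inclusions in \eqref{eq:blowdown} imply $|\eta|\le r_2(1+\phi_k(\eta))$ and $r_1|\xi|\le1+\phi_k^*(\xi)$ for all $\eta,\xi$. Moreover,
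\[
\phi_k(\eta_k)+\phi_k^*(\xi_k)=\ip{\xi_k}{\eta_k}=\rho(Y_k,y_0)/k .
\]
By Lemma~\ref{lem:chain}, $\xi_k$ and $\eta_k$ are bounded in $L^3$. Along the subsequence of Lemma~\ref{lem:limit}, $\xi_k-Q\eta_k$ tends to zero in probability, and hence in $L^2$. Now \eqref{eq:cross} says that $\E\xi_k\eta_k^T=I$. Therefore
\[
 \E\eta_k\eta_k^T\to Q^{-1},\qquad \E\xi_k\xi_k^T\to Q .
\]
On the other hand, \eqref{eq:YY}, \eqref{eq:UU} and $\det A_k=k^{n/2}$ give
\[
 \det\E\eta_k\eta_k^T\ge\det H(u_0),\qquad\det\E\xi_k\xi_k^T\ge1/\det H(u_0).
\]
It follows that $\det H(u_0)=1/\det Q=1/a$, that is, $\det\nabla^2\Lambda(y_0)=a$. The point $y_0$ was arbitrary, and $a$ does not depend on it. By (F3), $\Lambda$ is quadratic, and so is $F=\Lambda^*+c_0$.
\end{proof}

\subsection{Operators with a Null Space}

Without injectivity, not even the observed part of the unknown has to be Gaussian.

\begin{prop}\label{prop:kernel}
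Let $0<d:=\dim\ker K<n$, and write $u=(v,z)\in(\ker K)^\perp\times\ker K$. Let $e^{-J_0}$ be a probability density on $(\ker K)^\perp$ with Lipschitz $J_0$. Then there is a continuous prior density with $v$-marginal $e^{-J_0}$ for which $\uCM$ is the unique MAP estimate for every $f$.
\end{prop}

\begin{proof}
Define $F_0$ and $\Lambda_0$ from $J_0$ as in \eqref{eq:post}, on the space $(\ker K)^\perp$, which contains $y$. If $Z$ is standard Gaussian on this space, Jensen's inequality gives
\[
\Lambda_0(y)\ge\ip yv-\E F_0(v+Z)-C\ge\ip yv-F_0(v)-C'
\]
with constants independent of $y$ and $v$. So $\Lambda_0^*\le F_0+C'$, and $s:=\exp((\Lambda_0^*-F_0)/d)$ is positive, continuous and bounded. Give $v$ the density $e^{-J_0}$, and let $z$ be $\mathcal N(0,s(v)^2I)$ conditionally on $v$. The posterior mean is $(\nabla\Lambda_0(y),0)$. Up to a constant, the negative logarithm of the posterior is
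\[
\Lambda_0^*(v)-\ip yv+\frac{|z|^2}{2s(v)^2},
\]
whose unique minimizer is the same point.
\end{proof}

\section{Sharp Stability for Log-concave Priors}\label{sec:stab}

In this section $K$ is injective and $J$ is closed and convex. Then $F$ is strongly convex, $F^*\in C^1(\R^n)$, and $\uMAP=\nabla F^*(y)$ is unique. The constants $c,C>0$ now depend only on $n$.

\begin{defi}
The discrepancy of the model is
\[
 \eps:=\sup_{y\in\R^n}\big|\Gamma(y)^{-1/2}(\uMAP-\uCM)\big|,
\]
where $\Gamma(y)$ is the posterior covariance. We put $\omega_1(\eps):=\eps$, and $\omega_n(\eps):=\eps\log(e+1/\eps)$ for $n\ge2$, with $\omega_n(0):=0$.
\end{defi}

\begin{theo}\label{thm:stab}
There are constants $c,C>0$, depending only on $n$, with the following properties.
\begin{itemize}
\item[(i)] For every such model and every $y$,
\[
\TV\big(p_y,\ \mathcal N(\uCM,\Gamma(y))\big)\le C\,\omega_n(\eps).
\]
\item[(ii)] For every injective $K$ and every $\Sigma$, there are smooth log-concave priors with arbitrarily small $\eps>0$ such that $\TV(p_0,g)\ge c\,\omega_n(\eps)$ for every Gaussian density $g$.
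\end{itemize}
\end{theo}

The proof controls the largest posterior skewness,
\[
 \tau:=\sup_{y}\ \sup_{\eta\ne0}\frac{|\nabla^3\Lambda(y)[\eta,\eta,\eta]|}{\ip{\Gamma(y)\eta}\eta^{3/2}}.
\]
Log-concavity gives $\tau\le2$ \cite{BE19}. We put $\sigma:=\eps+\tau$. Both $\eps$ and $\tau$ are unchanged if we transform $u$ by an invertible affine map or add an affine function to $F$. We can therefore \emph{normalize the model at} any given $y$. This means that this $y$ becomes $0$, and that $\Lambda(0)=0$, $\nabla\Lambda(0)=0$ and $\Gamma(0)=I$.

\subsection{Qualitative Stability}

\begin{lemm}\label{lem:qual}
Along any sequence of models with $\eps_j\to0$, we have $\tau_j\to0$.
\end{lemm}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Normalize the $j$-th model at a point where the skewness in some direction is at least $\tau_j/2$. The densities $e^{-F_j}$ are then tight, and uniformly bounded by (F2). A subsequence converges weakly to a density. By \cite[Proposition~2]{CS10}, the limit is $e^{-F}$ for a closed convex $F$, and $F_j\to F$ almost everywhere. By \cite[Theorems~7.17 and~11.34]{RW98}, $F_j$ and $F_j^*$ epi-converge to $F$ and $F^*$, and $F_j^*\to F^*$ locally uniformly on the interior of the domain of $F^*$. This interior is $\Theta=\{\Lambda<\infty\}$, and it contains $0$.

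If $y+B_{2r}\subset\Theta$, Fenchel's inequality bounds $F_j(u)-\ip yu-2r|u|$ from below, uniformly in $u$ and large $j$. By dominated convergence, $\Lambda_j$ and its derivatives converge to those of $\Lambda$ uniformly on $y+B_r$. Hence
\[
|\nabla F_j^*-\nabla\Lambda_j|\le\eps_j\,|\Gamma_j|^{1/2}\to0
\]
locally uniformly on $\Theta$, and $\Lambda-F^*$ is constant there. By Theorem~\ref{thm:LL}, $\Lambda$ is quadratic. Thus $\tau_j\le2|\nabla^3\Lambda_j(0)|\to0$.
\end{proof}

\subsection{Linearization Around a Gaussian}

Let $\gamma_t$ be the density of $\mathcal N(0,tI)$, and write $\gamma:=\gamma_1$ and $P_th:=\gamma_t*h$. As $F$ need not be smooth, we compare it with $G:=\Lambda^*$. From now on, $H:=\nabla^2G$.

We use a standard property of self-concordant functions \cite[Theorem~2.1.1]{NN94}. Let $\phi$ be closed and convex with open domain, smooth there with $\nabla^2\phi\succ0$, and let $|\nabla^3\phi[\xi,\xi,\xi]|\le b\,\ip{\nabla^2\phi\,\xi}{\xi}^{3/2}$. If $u$ is in the domain and $\ip{\nabla^2\phi(u)\xi}{\xi}\le b^{-2}$, then $u+\xi$ is in the domain and
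\begin{equation}\label{eq:dikin}
 \tfrac14\nabla^2\phi(u)\preceq\nabla^2\phi(u+\xi)\preceq4\nabla^2\phi(u).
\end{equation}
If $\sigma>0$, these hypotheses hold for $\Lambda$ with $b=\sigma$. They are inherited by its Legendre transform $G$ \cite[Theorem~2.4.1]{NN94}.

\begin{lemm}\label{lem:local}
There is $\sigma_0=\sigma_0(n)\in(0,1)$ such that every normalized model with $0<\sigma\le\sigma_0$ satisfies
\begin{gather}
 \tfrac14I\preceq H\preceq4I,\quad|\nabla^3G|\le C\sigma,\quad|\nabla F-\nabla G|\le16\eps\qquad\text{on }B_{1/\sigma},\label{eq:local}\\
 |p_0(u)-\gamma(u)|\le C\sigma e^{-|u|}\qquad\text{on }\R^n.\label{eq:density}
\end{gather}
The bound on $\nabla F$ is understood at the points where $F$ is differentiable.
\end{lemm}

\begin{proof}
By \eqref{eq:dikin}, $B_{1/\sigma}\subset\Omega$ and the first two bounds hold. Let $F$ be differentiable at $u\in B_{1/\sigma}$, and put $y=\nabla F(u)$ and $v=\nabla\Lambda(y)$. Then $u$ and $v$ are the mode and the mean of $p_y$, so $|H(v)^{1/2}(u-v)|\le\eps$. By \eqref{eq:dikin}, $H\preceq4H(v)$ on the segment $[u,v]$, and $H(v)\preceq4H(u)\preceq16I$. Since $\nabla F(u)=\nabla G(v)$, the third bound follows.

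Let $V=F-F(0)$. On $B_{1/\sigma}$, integration of \eqref{eq:local} gives
\[
 \big|V(u)-\tfrac12|u|^2\big|\le C\sigma(1+|u|^3),\qquad V(u)\ge\tfrac18|u|^2-16\eps|u|.
\]
For small $\sigma_0$, the second bound and convexity give $V(u)\ge2|u|-C$ on $\R^n$. Hence
\[
|e^{-V(u)}-e^{-|u|^2/2}|\le C\sigma(1+|u|^3)e^{-2|u|}.
\]
On $B_{1/\sigma}$ this follows from the first bound, and outside it from $\sigma|u|\ge1$. Dividing by the normalizing constants proves \eqref{eq:density}.
\end{proof}

We may normalize at any $y$, and $\max p_y=e^{F^*(y)-\Lambda(y)}$. So \eqref{eq:density} implies, for all $y$,
\begin{equation}\label{eq:TVsigma}
 \TV\big(p_y,\mathcal N(\uCM,\Gamma(y))\big)\le C\sigma,\qquad
 \big|\tfrac12\log\det(2\pi\Gamma(y))-(\Lambda-F^*)(y)\big|\le C\sigma .
\end{equation}

Fix a smooth $\zeta:\R^n\to[0,1]$ that equals $1$ on $B_{3/4}$ and is supported in the interior of $B_1$. Put
\[
 \chi(u):=\zeta(\sigma u),\qquad w(u):=\chi(u)\,(\nabla G(u)-u).
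\]
By \eqref{eq:local}, $|\nabla^2w|\le C\sigma$ on $\R^n$. Also $w(0)=0$ and $\nabla w(0)=0$.

\begin{lemm}\label{lem:linear}
In the situation of Lemma~\ref{lem:local},
\begin{align}
 |P_1w(u)-w(u)|&\le C\big(\eps+\sigma^2(1+|u|)\big)\qquad\text{for all }u\in\R^n,\label{eq:lineq}\\
 |\nabla^3\Lambda(0)|&\le|\nabla^2P_1w(0)|+C(\eps+\sigma^2).\label{eq:skew}
\end{align}
\end{lemm}

\begin{proof}
For $|u|>1/(2\sigma)$, \eqref{eq:lineq} follows from $|\nabla^2w|\le C\sigma$. Let $|u|\le1/(2\sigma)$ and $y=\nabla G(u)=u+w(u)$. Then $p_y$ has mean $u$ and covariance $H(u)^{-1}$, and $|H(u)-I|\le C\sigma|u|$. Applying \eqref{eq:density} to the model normalized at $y$, and then comparing the two Gaussians, we get
\begin{equation}\label{eq:kernel}
 |p_y(u+\xi)-\gamma(\xi)|\le C\sigma(1+|u|)e^{-|\xi|/2}.
\end{equation}
In particular, $p_y(u+\xi)\le Ce^{-|\xi|/2}$. Since $\chi(u+\xi)=1$ for $|\xi|\le1/(4\sigma)$, all errors caused by the cutoff below are $O(\sigma^2)$.

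Integration by parts gives
\[
\int\chi\,(\nabla F-y)\,p_y=\int p_y\nabla\chi=O(\sigma^2).
\]
By \eqref{eq:local}, $\chi(v)\nabla F(v)=\chi(v)v+w(v)+O(\eps)$ almost everywhere. As $p_y$ has mean $u$, we obtain $\int(w-w(u))\,p_y=O(\eps+\sigma^2)$. Equivalently,
\[
 \int R(\xi)\,p_y(u+\xi)\dd\xi=O(\eps+\sigma^2),\qquad R(\xi):=w(u+\xi)-w(u)-\nabla w(u)\xi .
\]
Now $|R(\xi)|\le C\sigma|\xi|^2$ and $\int R\,\gamma=P_1w(u)-w(u)$. So \eqref{eq:kernel} yields \eqref{eq:lineq}.

Next, let $q(v)=v_iv_j-\delta_{ij}$. As $p_0$ is centered, $\int\chi q\,\partial_lF\,p_0=\int\partial_l(\chi q)\,p_0=O(\sigma^2)$. Inserting the same expression for $\chi\nabla F$ gives
\[
 \int q(v)\,v_l\,p_0(v)\dd v+\int q\,w_l\,p_0=O(\eps+\sigma^2).
\]
The first integral is $\partial_{ijl}\Lambda(0)$. By \eqref{eq:density} and $|w(v)|\le C\sigma|v|^2$, the second equals $\int q\,w_l\,\gamma+O(\sigma^2)$. Finally, $\int q\,w_l\,\gamma=\partial_{ij}P_1w_l(0)$.
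\end{proof}

The estimate \eqref{eq:lineq} does not detect harmonic quadratic polynomials in $w$, since these satisfy $P_1w=w$. The next lemma excludes them by using the nonlinear equation at the scale $1/\sigma$.

\begin{lemm}\label{lem:flat}
Along any sequence of normalized models with $0<\sigma\to0$ and $\eps/\sigma\to0$, we have $\sigma\|w\|_\infty\to0$.
\end{lemm}

\begin{proof}
We suppress the index of the sequence. Let $\phi(\eta)=\sigma^2\Lambda(\eta/\sigma)$. This function satisfies the hypotheses of \eqref{eq:dikin} with $b=1$. Hence
\begin{equation}\label{eq:nearzero}
 \phi\le1\ \text{ on }B_{1/2},\qquad\big|\phi(\eta)-\tfrac12|\eta|^2\big|\le C|\eta|^3\ \text{ on }B_1 .
\end{equation}
Fix $\eta\ne0$, and let $g(s)=\phi(s\eta)$ and $L=\int_0^1\sqrt{g''}$. We have $g'\ge0$ and $|(\log g'')'|\le\sqrt{g''}$ on $[0,1]$. On a subinterval of length $\ell$ where $\sqrt{g''}$ has integral one, $\ell^2\max g''\ge1$, and $g''$ varies by a factor of at most $e$. So $g$ increases by at least $1/(2e)$ on it. It follows that $L\le1+2e\,\phi(\eta)$.

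By the definition of $\eps$, the function $\Lambda-F^*$ changes by at most $(\eps/\sigma)L$ along the segment $[0,\eta/\sigma]$. Using \eqref{eq:TVsigma} at both ends of this segment, we get
\begin{equation}\label{eq:logdet}
 |\log\det\nabla^2\phi(\eta)|\le C\sigma+C\,\frac\eps\sigma\,(1+\phi(\eta)).
\end{equation}
For each fixed $l\in\mathbb N$, we therefore have $\frac12\le\det\nabla^2\phi\le2$ on $\{\phi\le2^l\}$ from some index on. Then Lemma~\ref{lem:sections} and \eqref{eq:nearzero} give $\phi\le2^l$ on $(1+\theta)^lB_{1/2}$, with $\theta=\theta(n)$. So the sequence $\phi$ is locally uniformly bounded, and by \eqref{eq:logdet}, $\det\nabla^2\phi\to1$ locally uniformly.

Every subsequential limit is thus a convex viscosity solution of $\det\nabla^2\phi=1$ on $\R^n$. It is quadratic by (F3), and equals $\frac12|\eta|^2$ by \eqref{eq:nearzero}. Hence $\phi\to\frac12|\cdot|^2$ locally uniformly. The Legendre transforms $\phi^*(\xi)=\sigma^2G(\xi/\sigma)$ then converge to $\frac12|\xi|^2$ locally uniformly, together with their gradients. This proves the claim, because $\sigma w(\xi/\sigma)=\zeta(\xi)(\nabla\phi^*(\xi)-\xi)$.
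\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(i)]
The first bound in \eqref{eq:TVsigma} holds trivially for $\sigma=0$ and, after enlarging $C$, for $\sigma>\sigma_0$. Since $\eps\le\omega_n(\eps)$, it suffices to prove $\tau\le C\omega_n(\eps)$.

Suppose that this fails. Then there are models with $\tau_j>j\,\omega_n(\eps_j)$; we again suppress the index. As $\tau\le2$, we have $\eps\to0$, and so $\sigma\to0$ by Lemma~\ref{lem:qual}. Also $\omega_n(\eps)/\sigma\to0$ and $\tau/\sigma\to1$. Normalize each model so that $|\nabla^3\Lambda(0)|\ge\tau/2$.

Fix $\beta\in(0,1)$, and put $N=\lceil\beta^2\sigma^{-2}\rceil$ and $h=P_1w-w$. Telescoping gives
\[
 \nabla^2P_1w(0)=\nabla^2P_Nw(0)-\sum_{k=1}^{N-1}\nabla^2P_kh(0).
\]
By \eqref{eq:lineq}, we can write $h=h_1+h_2$ with $|h_1|\le C\eps$ and $|h_2(u)|\le C\sigma^2(1+|u|)$. Scaling gives $\int|\nabla^2\gamma_k|\le C/k$ and $\int|u|\,|\nabla^2\gamma_k(u)|\dd u\le C/\sqrt k$. Hence \eqref{eq:skew} implies
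\begin{equation}\label{eq:final}
 \frac\tau2\le C\,\frac{\|w\|_\infty}N+C\eps\,(1+L_N)+C\sigma^2\sqrt N,
 \qquad L_N:=\int\Big|\sum_{k=1}^{N-1}\nabla^2\gamma_k\Big| .
\end{equation}
In every dimension, $L_N\le C\log(eN)\le C\log(e+1/\sigma)$. For $n=1$, the heat equation $\gamma_t''=2\partial_t\gamma_t$ gives $\int|\gamma_k''-2(\gamma_{k+1}-\gamma_k)|\le Ck^{-2}$, and so $L_N\le C$. Since $\sigma\ge\eps$, we have $\eps(1+L_N)\le C\omega_n(\eps)$ in both cases.

Divide \eqref{eq:final} by $\sigma$ and pass to the limit. The first term on the right is then at most $C\beta^{-2}\sigma\|w\|_\infty$, which tends to zero by Lemma~\ref{lem:flat}. The second term tends to zero as well. We are left with $\frac12\le C\beta$, which is false for small $\beta$.
\end{proof}

\subsection{Optimality}

The logarithm comes from harmonic cubics, to which the difference of the two estimates is blind to first order. We place one on each of many dyadic scales.

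\begin{proof}[Proof of Theorem~\ref{thm:stab}(ii)]
After a linear change of $u$, we may assume $K^T\Sigma^{-1}K=\frac12I$. Let $n\ge2$. Take the harmonic polynomial $q(u)=u_1^3-3u_1u_2^2$, and a cutoff $\zeta$ as above on $\R^2$. For a large integer $M$, put $\alpha=4^{-M}$ and
\[
 \varphi(u):=\alpha\,q(u)\sum_{i=1}^M\zeta\big(2^{-i}(u_1,u_2)\big),\qquad J(u):=\tfrac14|u|^2+\varphi(u).
\]
Then $F=\frac12|\cdot|^2+\varphi$. For $l\le4$, the $l$-th derivatives of the $i$-th summand of $\varphi$ are $O(\alpha2^{i(3-l)})$. The Laplacians of the summands have disjoint supports. Hence
\[
 |\nabla^2\varphi|\le C2^{-M},\qquad|\nabla^3\varphi|\le C\alpha M,\qquad|\nabla^4\varphi|\le C\alpha,\qquad|\nabla\Delta\varphi|\le C\alpha .
\]
For large $M$, the prior is proper and log-concave.

Let $u$ be the mode of $p_y$, and let $u+\xi$ have the density $p_y$. The bound on $\nabla^2\varphi$ gives $\E\xi=O(2^{-M})$, $\E\xi\xi^T=I+O(2^{-M})$ and $\E|\xi|^3\le C$. By integration by parts and Taylor's formula,
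\begin{align*}
 0=\E\big[\nabla F(u+\xi)-\nabla F(u)\big]
 &=\nabla^2F(u)\,\E\xi+\tfrac12\E\,\nabla^3\varphi(u)[\xi,\xi]+O(\alpha)\\
 &=\nabla^2F(u)\,\E\xi+\tfrac12\nabla\Delta\varphi(u)+O(\alpha M2^{-M})+O(\alpha).
\end{align*}
Thus $|\E\xi|\le C\alpha$ uniformly in $y$, and $\eps\le C\alpha$. By Theorem~\ref{thm:main}, $\eps>0$. Since $\omega_n$ is increasing, $\omega_n(\eps)\le C\alpha M$.

On $B_1$ we have $\varphi=\alpha Mq$ and $p_0\ge c$. For any Gaussian density $g$, the function $W=\log(g/p_0)$ is a polynomial on $B_1$ with cubic part $\alpha Mq$. All norms on polynomials of degree at most three are equivalent. Therefore
\[
 2\,\TV(p_0,g)\ge c\int_{B_1}|1-e^W|\ge c\int_{B_1}\min\{1,|W|\}\ge c\min\Big\{1,\max_{B_1}|W|\Big\}\ge c\,\alpha M\ge c\,\omega_n(\eps).
\]

For $n=1$, take $\varphi(u)=\alpha u^3\zeta(u/2)$ with $\alpha\to0$. All its derivatives up to order four are $O(\alpha)$. The same argument gives $0<\eps\le C\alpha$ and $\TV(p_0,g)\ge c\alpha$.
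\end{proof}

\section{Discussion and Conclusions}\label{sec:disc}

For a linear model with Gaussian noise and an injective forward operator, equality of the MAP and CM estimates characterizes Gaussian priors (Theorem~\ref{thm:main}). One noise level is enough, and no regularity of the prior density is needed. Proposition~\ref{prop:kernel} shows that a single unobserved direction destroys the conclusion. For log-concave priors, the worst-case distance between the two estimates controls the distance of every posterior from a Gaussian. The optimal modulus is $\eps$ in dimension one and $\eps\log(1/\eps)$ in higher dimensions (Theorem~\ref{thm:stab}).

Theorem~\ref{thm:LL} can also be read without reference to inverse problems. In a full natural exponential family of log-concave densities, the mean is always a mode only if the family is Gaussian. In the language of \cite{DL21}, the viscous and inviscid Hamilton--Jacobi solutions with the same convex initial datum differ by a constant at one positive time only if that datum is quadratic.

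The constant in Theorem~\ref{thm:stab}(i) does not depend on the prior, the operator or the noise. It is, however, obtained by compactness, and we have no estimate of its growth with $n$. Such an estimate would be needed to use the result as a diagnostic in imaging. We have also treated only Gaussian noise and the squared error cost. It would be interesting to know whether, for a non-Gaussian prior, the MAP estimate can be the Bayes estimator for some other symmetric convex function of the error.

\begin{thebibliography}{99}
\bibitem{BS91} G.~Barles and P.~E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.}, 4:271--283, 1991.
\bibitem{BD25} L.~Barnes and A.~Dytso. Functional uniqueness and stability of Gaussian priors in optimal $L^1$ estimation. arXiv:2511.16864, 2025.
\bibitem{BDLP1} L.~P. Barnes, A.~Dytso, J.~Liu, and H.~V. Poor. $L^1$ estimation: On the optimality of linear estimators. arXiv:2309.09129, 2023.
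\bibitem{BDLP2} L.~P. Barnes, A.~Dytso, J.~Liu, and H.~V. Poor. Multivariate priors and the linearity of optimal Bayesian estimators under Gaussian noise. arXiv:2401.16701, 2024.
\bibitem{BrLi76} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.
\bibitem{Br86} L.~D. Brown. \emph{Fundamentals of Statistical Exponential Families}. Institute of Mathematical Statistics, 1986.
\bibitem{BE19} S.~Bubeck and R.~Eldan. The entropic barrier: Exponential families, log-concave geometry, and self-concordance. \emph{Math. Oper. Res.}, 44:264--276, 2019.
\bibitem{BL14} M.~Burger and F.~Lucka. Maximum a posteriori estimates in linear inverse problems with log-concave priors are proper Bayes estimators. \emph{Inverse Problems}, 30:114004, 2014.
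\bibitem{CL03} L.~Caffarelli and Y.~Y. Li. An extension to a theorem of J\"orgens, Calabi, and Pogorelov. \emph{Comm. Pure Appl. Math.}, 56:549--583, 2003.
\bibitem{CP23} S.~Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.}, 361:1471--1482, 2023.
\bibitem{CS10} M.~Cule and R.~Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.}, 4:254--270, 2010.
\bibitem{DL21} J.~Darbon and G.~P. Langlois. On Bayesian posterior mean estimators in imaging sciences and Hamilton--Jacobi partial differential equations. \emph{J. Math. Imaging Vision}, 63:821--854, 2021.
\bibitem{DY79} P.~Diaconis and D.~Ylvisaker. Conjugate priors for exponential families. \emph{Ann. Statist.}, 7:269--281, 1979.
\bibitem{Gr11} R.~Gribonval. Should penalized least squares regression be interpreted as maximum a posteriori estimation? \emph{IEEE Trans. Signal Process.}, 59:2405--2410, 2011.
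\bibitem{GM13} R.~Gribonval and P.~Machart. Reconciling ``priors'' \& ``priors'' without prejudice? In \emph{Advances in Neural Information Processing Systems 26}, pages 2193--2201, 2013.
\bibitem{Gu01} C.~E. Guti\'errez. \emph{The Monge--Amp\`ere Equation}. Birkh\"auser, 2001.
\bibitem{HJ74} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.}, 52:159--186, 1974.
\bibitem{Li80} D.~V. Lindley. Approximate Bayesian methods. \emph{Trabajos Estad\'ist. Investigaci\'on Oper.}, 31:223--245, 1980.
\bibitem{Liu26} K.~Liu. Can one regularizer reproduce posterior means at two noise levels? arXiv:2609.13926, 2026.
\bibitem{LM13} C.~Louchet and L.~Moisan. Posterior expectation of the total variation model: Properties and experiments. \emph{SIAM J. Imaging Sci.}, 6:2640--2684, 2013.
\bibitem{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30:307--358, 2007.
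\bibitem{NN94} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{OY23} M.~Okudo and K.~Yano. Matching prior pairs connecting maximum a posteriori estimation and posterior expectation. arXiv:2312.09586, 2023.
\bibitem{Pe19} M.~Pereyra. Revisiting maximum-a-posteriori estimation in log-concave models. \emph{SIAM J. Imaging Sci.}, 12:650--670, 2019.
\bibitem{RW98} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.
\end{thebibliography}

\end{document}
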